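\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\def\tr{{\rm trace}}\def\spn{{\rm span}}\def\vec{{\sf vec}}
\def\cov{{\rm Cov}}\def\acov{{\rm aCov}}
\def\pt{{\tilde p}}\def\qt{{\tilde q}}
\def\Ah{{\widehat A}}\def\Bh{{\widehat B}}
\def\Ph{{\widehat P}}\def\Mh{{\widehat M}}\def\Wh{{\widehat W}}
\def\dto{\stackrel{d}{\rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Asymptotic Theory of Multilinear Principal Component
Analysis: Short Proofs for Order-Two Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilinear principal component analysis (MPCA) reduces the dimension of
matrix data by projecting rows and columns separately. Hung, Wu, Tu and
Huang (2011) derived its limiting distribution and showed that it is
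asymptotically more efficient than (2D)$^2$PCA. We give short,
self-contained proofs of both theorems. The limit of the cumulative
variance follows from two inequalities, the limit of the components from
one linear equation, and the efficiency comparison from one conditional
expectation. No commutation matrix or Wishart covariance matrix is used.
The proofs also show that two boundary cases of the original statements
need correction, and they give the exact condition in each case.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) summarizes a random vector by the
leading eigenvectors of its covariance matrix (Jolliffe, 2002). When each
observation is a $p\times q$ matrix, such as an image, PCA has to work in
dimension $m=pq$. It is often more economical to look for one subspace for
the columns and another for the rows.

De Lathauwer, De Moor and Vandewalle (2000a, 2000b) developed two ways of
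finding such subspaces for a single tensor. The first treats each mode
separately, and the second fits all modes jointly by least squares. For a
sample of matrices, the first corresponds to the (2D)$^2$PCA of Zhang and
Zhou (2005). The second corresponds to the method of Ye (2005), which Lu,
Plataniotis and Venetsanopoulos (2008) extended to tensors of any order
under the name MPCA.

Hung, Wu, Tu and Huang (2011), cited below as HWTH, gave the asymptotic
theory of order-two MPCA. Later, Schott (2014) developed likelihood
methods for the Kronecker envelope model, and Huang and Huang (2021)
studied MPCA followed by ordinary PCA. Yu et al.\ (2022) used projection
on the other mode to reduce noise in large matrix factor models. Yang et
al.\ (2026) obtained error rates for a robust version of MPCA. We know of
no shorter proof of the theorems of HWTH than the original one.

The model of HWTH is
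\begin{equation}\label{model}
X=\mu+A_0UB_0^T+\varepsilon .
\end{equation}
The fixed matrices $A_0\in\Re^{p\times p_0}$ and $B_0\in\Re^{q\times q_0}$
have orthonormal columns. The random matrices $U$ and $\varepsilon$ are
independent and centered, $T=\cov(\vec(U))$ is positive definite, and
$\cov(\vec(\varepsilon))=\sigma^2I_m$. HWTH have two main results: the
limiting distribution of MPCA (their Theorem 3.1, with the formulas of
their Lemma 3.2) and its efficiency relative to (2D)$^2$PCA (their Theorem
3.6). They differentiate the stationary equations of both methods and then
multiply the derivatives against the $m^2\times m^2$ covariance matrix of
the sample covariance. We replace these calculations by three arguments.

\begin{itemize}
\item[1.] The cumulative variance is a maximum, so its error lies between
two linear functions of the error in the covariance matrix. No eigenvector
has to be differentiated. This is the envelope argument of Danskin (1967),
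applied to empirical optimal values by Shapiro (1991).
\item[2.] The error of the components solves one linear equation, up to a
quadratic remainder. This proves differentiability, which HWTH take for
granted, and gives the derivative at the same time.
\item[3.] Projecting the sample eigen-equation away from the signal, as in
Davis and Kahan (1970), linearizes both estimators at once. The MPCA error
is linear in the block of $X$ that carries the signal, and the extra error
of (2D)$^2$PCA does not contain that block. Conditioning shows that they
are uncorrelated.
\end{itemize}

Two ideas are retained from HWTH: the cancellation that decouples the two
modes at the true dimensionality, and the splitting of the (2D)$^2$PCA
error into the MPCA error and an uncorrelated term. None of their results
is assumed.

Two clauses of the original statements cannot be proved as written. When
both dimensions are under-specified, the derivative in their Theorem
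3.1(b) may not exist, and we determine exactly when it does. In their
Theorem 3.6, equality holds in more cases than is claimed. All numbering
and both corrections refer to the arXiv version of April 2011; we have not
compared it with the journal version.

Section 2 describes the estimators, and Section 3 states the asymptotic
results. Section 4 gives an example in which the derivative does not
exist, and Section 5 concludes. All proofs are in the Appendix.

\section{MPCA}

Let $X_1,\dots,X_n$ be independent copies of $X$. Write
$\Sigma=\cov(\vec(X))$, and let $S_n$ be the sample covariance matrix with
divisor $n$. Since $S_n$ does not depend on $\mu$, we take $\mu=0$. We use
the inner product $\ip{M}{M'}=\tr(M^TM')$ and its norm $\|\cdot\|$. The
orthogonal projection onto $\spn(M)$ is $P_M$, its complement is
$Q_M=I-P_M$, and $M^+$ is the Moore--Penrose inverse.

For symmetric matrices $S$, $V$ and $W$ of orders $m$, $p$ and $q$, define
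the symmetric left and right kernels by
\[
\ip{S}{W\otimes V}=\ip{L_S(W)}{V}=\ip{R_S(V)}{W}.
\]
Both are bilinear. If $S=\vec(Y)\vec(Y)^T$, then $L_S(W)=YWY^T$ and
$R_S(V)=Y^TVY$. Hence, under model (\ref{model}),
\begin{equation}\label{kernel}
L_\Sigma(W)=A_0\Lambda(W)A_0^T+\sigma^2\tr(W)I_p,
\qquad \Lambda(W)=E[UB_0^TWB_0U^T].
\end{equation}
If $W$ is a projection with $WB_0\ne0$, then $\Lambda(W)$ is positive
definite, because
$v^T\Lambda(W)v=\ip{T}{(B_0^TWB_0)\otimes vv^T}>0$ for $v\ne0$.
Transposing $X$ exchanges the two modes, so we prove statements for one
mode only.

\subsection{Estimation}

MPCA at dimensionality $(\pt,\qt)$ maximizes
\begin{equation}\label{crit}
\ip{S}{P_B\otimes P_A}=\tr\{A^TL_S(P_B)A\}=\tr\{B^TR_S(P_A)B\}
\end{equation}
over $A\in\Re^{p\times\pt}$ and $B\in\Re^{q\times\qt}$ with orthonormal
columns. A maximizer exists by compactness. For $S=\Sigma$ we write
$\theta=(A,B)$ for a maximizer and $\Phi(\pt,\qt)$ for the maximum, which
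is called the cumulative variance. For $S=S_n$ we write
$\hat\theta=(\Ah,\Bh)$ and $\widehat\Phi(\pt,\qt)$. We call the solution
\emph{unique} if $(P_A,P_B)$ is unique. HWTH assume uniqueness in their
Definition 2.3.

For symmetric $M$, the maximizers of $\tr(A^TMA)$ are the orthonormal
bases of the spaces spanned by $\pt$ leading eigenvectors of $M$ (Fan,
1949). As in Ye (2005), we may therefore take the columns $a_i$ of $A$ to
be the leading eigenvectors of $L_\Sigma(P_B)$, with eigenvalues
$\lambda_1\ge\dots\ge\lambda_\pt$. Likewise the columns $b_j$ of $B$ are
the leading eigenvectors of $R_\Sigma(P_A)$, with eigenvalues $\xi_j$. The
same convention applies in the sample, with signs chosen so that
$\hat a_i^Ta_i\ge0$ and $\hat b_j^Tb_j\ge0$.

\begin{prop}\label{pop}
Assume model (\ref{model}), $\pt\le p_0$ and $\qt\le q_0$.
\begin{itemize}
\item[(a)] Every population solution has $\spn(A)\subseteq\spn(A_0)$ and
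$\spn(B)\subseteq\spn(B_0)$. In particular, the solution is unique at
$(p_0,q_0)$.
\item[(b)] If the population solution is unique, then
$(P_{\Ah},P_{\Bh})\to(P_A,P_B)$ whenever $S_n\to\Sigma$.
\end{itemize}
\end{prop}

\subsection{Connection with (2D)$^2$PCA}

The (2D)$^2$PCA components $\Ah^*$ and $\Bh^*$ are the leading
eigenvectors of $L_{S_n}(I_q)$ and $R_{S_n}(I_p)$. The two methods thus
differ only in the matrix placed inside the kernel. Put
\[
M_A=A_0E[UU^T]A_0^T,\qquad M_B=B_0E[U^TU]B_0^T .
\]
These matrices are positive semi-definite, of ranks $p_0$ and $q_0$. By
(\ref{kernel}),
\begin{equation}\label{same}
L_\Sigma(W)=M_A+\sigma^2\tr(W)I_p\qquad\text{for }W=P_{B_0}\text{ and for }W=I_q,
\end{equation}
so the two methods have the same target at $(p_0,q_0)$.

\section{Asymptotic properties for MPCA}

The dimensions are fixed and $n\to\infty$. We assume $E\|X\|^4<\infty$,
which is needed for the limiting covariance matrix in HWTH to be finite.
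With $\Delta=S_n-\Sigma$, the central limit theorem gives
$\sqrt n\,\Delta\dto N$, where $N$ is a centered normal symmetric matrix.

\subsection{Asymptotic distributions for cumulative variance and principal components}

Suppose that $\lambda_1,\dots,\lambda_\pt$ and $\xi_1,\dots,\xi_\qt$ are
simple roots. For symmetric $F$ and $F'$ of orders $p$ and $q$, let
$G(F,F')$ be the pair of matrices with columns
\[
\{\lambda_iI_p-L_\Sigma(P_B)\}^+Fa_i\quad(i\le\pt),\qquad
\{\xi_jI_q-R_\Sigma(P_A)\}^+F'b_j\quad(j\le\qt).
\]
This is the usual first-order change in the eigenvectors when the kernels
change by $F$ and $F'$. For a change
$z=(z_A,z_B)\in\Re^{p\times\pt}\times\Re^{q\times\qt}$ in the components,
put $\dot P_A(z)=Q_Az_AA^T+Az_A^TQ_A$, and define $\dot P_B(z)$ likewise.
The kernels depend on the covariance matrix and on the components, and
these two dependences give the linear maps
\[
D(S)=G\big(L_S(P_B),\,R_S(P_A)\big),\qquad
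C(z)=G\big(L_\Sigma(\dot P_B(z)),\,R_\Sigma(\dot P_A(z))\big).
\]

\begin{thm}\label{limit}
Assume model (\ref{model}), $\pt\le p_0$, $\qt\le q_0$, and that the
population solution is unique.
\begin{itemize}
\item[(a)] We have
\[
\sqrt n\begin{bmatrix}\widehat\Phi(\pt,\qt)-\Phi(\pt,\qt)\\
\widehat\Phi(p,q)-\Phi(p,q)\end{bmatrix}\dto
\begin{bmatrix}\ip{N}{P_{B\otimes A}}\\ \tr(N)\end{bmatrix}.
\]
\item[(b)] Suppose that the leading roots are simple. If $I-C$ is
invertible, then the components are differentiable in $\Sigma$, with
derivative $(I-C)^{-1}D$, and
\[
\sqrt n\,(\hat\theta-\theta)\dto(I-C)^{-1}D(N).
\]
If $\pt=p_0$ or $\qt=q_0$, then $C^2=0$, so $I-C$ is invertible. If both
equalities hold, then $C=0$ and the limit is $D(N)$.
\end{itemize}
\end{thm}

Part (a) says that the derivative of $\Phi(\pt,\qt)$ is
$\vec(P_{B\otimes A})^T$. At $(p_0,q_0)$, part (b) says that
\[
\sqrt n\,(\hat a_i-a_i)\dto(\lambda_iI_p-E[XP_{B_0}X^T])^+
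\sum_{j=1}^{q_0}(b_j\otimes I_p)^TN(b_j\otimes a_i),
\]
and similarly for $\hat b_j$. These are the formulas of HWTH's Lemma 3.2,
before $N$ is vectorized. The limits for the projection and for the
explained variance $\rho=\Phi(\pt,\qt)/\Phi(p,q)$ follow by the delta
method.

HWTH express their limit through the derivative of the components. The
next proposition shows that Theorem~\ref{limit}(b) covers every case in
which that derivative exists.

\begin{prop}\label{sharp}
Assume the setting of Theorem~\ref{limit} with simple leading roots, and
suppose that $I-C$ is singular. Then the components are not differentiable
in $\Sigma$. If, moreover, $\vec(X)$ is normal and $\sigma>0$, then
$\sqrt n(\hat\theta-\theta)$ is not bounded in probability.
\end{prop}

\subsection{Asymptotic efficiency}

Split $X$ into the four blocks
\[
X_{11}=P_{A_0}XP_{B_0},\quad X_{12}=P_{A_0}XQ_{B_0},\quad
X_{21}=Q_{A_0}XP_{B_0},\quad X_{22}=Q_{A_0}XQ_{B_0}.
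\]
Only $X_{11}$ contains the signal. In place of normality we assume
\begin{equation}\label{cond}
E[X_{11}\mid X_{12},X_{21},X_{22}]=0 .
\end{equation}
If $\vec(X)$ is normal, the four blocks are uncorrelated and hence
independent, so (\ref{cond}) holds. It also holds when $\vec(\varepsilon)$
is normal, whatever the law of $U$. We write $\acov$ for the covariance
matrix of the limit of $\sqrt n$ times the estimation error.

\begin{thm}\label{eff}
Assume model (\ref{model}) and (\ref{cond}), and let
$(\pt,\qt)=(p_0,q_0)$. Then both projection estimators are asymptotically
normal, and
\[
\Omega=\acov(\vec(P_{\Bh^*\otimes\Ah^*}))-\acov(\vec(P_{\Bh\otimes\Ah}))
\]
is positive semi-definite. If $\vec(X)$ is normal, then
\begin{equation}\label{gap}
\tr(\Omega)=2\sigma^4(p-p_0)(q-q_0)\big(q_0\|M_A^+\|^2+p_0\|M_B^+\|^2\big),
\end{equation}
so that $\Omega=0$ if and only if $\sigma=0$, $p_0=p$ or $q_0=q$.
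\end{thm}

The theorem does not require simple roots, and its proof does not use
Theorem~\ref{limit}.

\begin{rmk}
HWTH state that $\Omega=0$ only when $(p_0,q_0)=(p,q)$. However, if
$p_0=p$, then $P_{\Ah}=P_{\Ah^*}=I_p$. Both methods then use the kernel
$R_{S_n}(I_p)$, and their projections coincide even when $q_0<q$. The
criterion of HWTH is the correct one for the components, which is the
comparison made in their proof. We recover it next.
\end{rmk}

\begin{cor}\label{comp}
Assume model (\ref{model}) with $\vec(X)$ normal. Let
$(\pt,\qt)=(p_0,q_0)$, and suppose that the leading roots are simple. Then
$\acov(\vec(\Ah^*,\Bh^*))-\acov(\vec(\Ah,\Bh))$ is positive
semi-definite. For $\sigma>0$ and $p,q\ge2$, it vanishes if and only if
$(p_0,q_0)=(p,q)$.
\end{cor}

\section{Example: a solution without a derivative}

Uniqueness and simple roots do not make $I-C$ invertible. Let $p=q=2$, and
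let $\vec(X)$ be normal with
\[
\Sigma=\begin{bmatrix}6&0&0&1\\0&4&1&0\\0&1&4&0\\1&0&0&2\end{bmatrix},
\quad\text{so that}\quad
L_\Sigma(W)=R_\Sigma(W)=
\begin{bmatrix}6w_{11}+4w_{22}&2w_{12}\\2w_{12}&4w_{11}+2w_{22}\end{bmatrix}.
\]
The eigenvalues of $\Sigma$ are $3$, $5$ and $4\pm\sqrt5$. All exceed one,
so model (\ref{model}) holds with $A_0=B_0=I_2$, $\sigma=1$ and
$T=\Sigma-I_4$.

Take $\pt=\qt=1$, and write $A=(\cos\frac s2,\sin\frac s2)^T$ and
$B=(\cos\frac t2,\sin\frac t2)^T$. The criterion (\ref{crit}) is
\[
4+\cos s+\cos t+\sin s\sin t
=6-\tfrac12\{(1-\cos s)^2+(1-\cos t)^2+(\sin s-\sin t)^2\}.
\]
Its unique solution is $A=B=e_1$, where $e_1,e_2$ is the standard basis.
Both kernels equal ${\rm diag}(6,4)$, so the roots are simple. They are
also simple at the other three dimensionalities, where each kernel is
${\rm diag}(6,4)$ or ${\rm diag}(10,6)$.

For $z=(e_2,e_2)$ we have $\dot P_A(z)=\dot P_B(z)=e_1e_2^T+e_2e_1^T$, and
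both kernel maps double this matrix. Since
$\{6I_2-{\rm diag}(6,4)\}^+=\frac12e_2e_2^T$, we obtain $C(z)=z$. By
Proposition~\ref{sharp}, $\sqrt n(\hat\theta-\theta)$ has no limiting
distribution, although the hypotheses of HWTH's Theorem 3.1 hold. The
cause is that the criterion falls off only to fourth order along $s=t$.

\section{Concluding discussions}

The proofs rest on identity (\ref{kernel}). Whatever matrix is used in the
other mode, the population kernel is a multiple of the identity plus a
matrix supported on $\spn(A_0)$. For this reason the efficiency proof
needs only the consistency of $P_{\Bh}$, and neither its rate nor its
derivative. The same proof shows that a single update of each mode,
started from (2D)$^2$PCA, estimates the projection as efficiently as the
global maximizer.

We have not derived the limit law of the components when $I-C$ is
singular. The cumulative and explained variances remain asymptotically
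normal in that case, because Theorem~\ref{limit}(a) does not involve $C$.

\section*{References}

\begin{description}
\item Danskin, J. M. (1967). {\it The Theory of Max-Min and its
Application to Weapons Allocation Problems}. Springer, New York.
\item Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a
perturbation. III. {\it SIAM J. Numer. Anal.}, 7, 1-46.
\item De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000a). A
multilinear singular value decomposition. {\it SIAM J. Matrix Anal.
Appl.}, 21, 1253-1278.
\item De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000b). On the
best rank-1 and rank-$(R_1,R_2,\dots,R_N)$ approximation of higher-order
tensors. {\it SIAM J. Matrix Anal. Appl.}, 21, 1324-1342.
\item Fan, K. (1949). On a theorem of Weyl concerning eigenvalues of
linear transformations I. {\it Proc. Natl. Acad. Sci. USA}, 35, 652-655.
\item Huang, S.-H. and Huang, S.-Y. (2021). On the asymptotic normality
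and efficiency of Kronecker envelope principal component analysis. {\it J.
Multivariate Anal.}, 184, 104761.
\item Hung, H., Wu, P.-S., Tu, I-P. and Huang, S.-Y. (2011). On
multilinear principal component analysis of order-two tensors.
arXiv:1104.5281. Journal version: {\it Biometrika}, 99 (2012), 569-583.
\item Jolliffe, I. T. (2002). {\it Principal Component Analysis}.
Springer, New York.
\item Lu, H., Plataniotis, K. N. and Venetsanopoulos, A. N. (2008). MPCA:
Multilinear principal component analysis of tensor objects. {\it IEEE
Transactions on Neural Networks}, 19, 18-39.
\item Schott, J. R. (2014). Tests for Kronecker envelope models in
multilinear principal components analysis. {\it Biometrika}, 101, 978-984.
\item Shapiro, A. (1991). Asymptotic analysis of stochastic programs. {\it
Annals of Operations Research}, 30, 169-186.
\item Sibson, R. (1979). Studies in the robustness of multidimensional
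scaling: perturbational analysis of classical scaling. {\it J. Roy.
Statist. Soc. B}, 41, 217-229.
\item Yang, D., Liang, W., Zhou, L. and Feng, L. (2026).
Spatial-sign-based multilinear principal component analysis for tensor
data. arXiv:2608.29862.
\item Ye, J. (2005). Generalized low rank approximations of matrices. {\it
Machine Learning}, 61, 167-191.
\item Yu, L., He, Y., Kong, X. and Zhang, X. (2022). Projected estimation
for large-dimensional matrix factor models. {\it J. Econometrics}, 229,
201-217.
\item Zhang, D. and Zhou, Z. H. (2005). (2D)$^2$PCA: Two-directional
two-dimensional PCA for efficient face representation and recognition.
{\it Neurocomputing}, 69, 224-231.
\end{description}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

\begin{proof}[\textbf{Proof of Proposition~\ref{pop}}]
(a) By (\ref{kernel}), the population criterion is
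$\ip{A_0\Lambda(P_B)A_0^T}{P_A}+\pt\qt\sigma^2$. The first term is
positive when $A$ and $B$ consist of columns of $A_0$ and $B_0$, and it is
zero when $P_BB_0=0$. At a maximizer, therefore, $\Lambda(P_B)$ is
positive definite. The eigenvalues of $L_\Sigma(P_B)$ on $\spn(A_0)$ then
strictly exceed those on its orthogonal complement, so the $\pt$ leading
eigenvectors lie in $\spn(A_0)$.

(b) The pairs of projections form a compact set, and the criterion is
jointly continuous in $S$ and the projections. Every limit point of sample
maximizers is thus a population maximizer, and so equals $(P_A,P_B)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{limit}}]
(a) Evaluating each criterion at the maximizer of the other gives
\[
\ip{\Delta}{P_{B\otimes A}}\le\widehat\Phi(\pt,\qt)-\Phi(\pt,\qt)
\le\ip{\Delta}{P_{\Bh\otimes\Ah}} .
\]
By Proposition~\ref{pop}(b), the two bounds differ by $o_p(n^{-1/2})$.
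Since $\widehat\Phi(p,q)-\Phi(p,q)=\tr(\Delta)$, the claim follows from
$\sqrt n\Delta\dto N$.

(b) We argue deterministically, with $\Delta\to0$. Put
$z=\hat\theta-\theta$ and $r=\|\Delta\|^2+\|z\|^2$. The changes in the
kernels,
\[
F=L_{S_n}(P_{\Bh})-L_\Sigma(P_B),\qquad
F'=R_{S_n}(P_{\Ah})-R_\Sigma(P_A),
\]
tend to zero by Proposition~\ref{pop}(b). Lemma A.1 below gives
$z=G(F,F')+O(\|F\|^2+\|F'\|^2)$, and in particular $z\to0$.

Both $B$ and $\Bh=B+z_B$ have orthonormal columns, so
$B^Tz_B+z_B^TB=-z_B^Tz_B$. Hence $P_{\Bh}-P_B=\dot P_B(z)+O(\|z\|^2)$. By
bilinearity, $F=L_\Delta(P_B)+L_\Sigma(\dot P_B(z))+O(r)$, and similarly
for $F'$. Therefore
\begin{equation}\label{lin}
(I-C)z=D(\Delta)+O(\|\Delta\|^2+\|z\|^2).
\end{equation}
If $I-C$ is invertible, then $\|z\|=O(\|\Delta\|+\|z\|^2)$. As $z\to0$,
this gives $z=O(\|\Delta\|)$, and so
$z=(I-C)^{-1}D(\Delta)+O(\|\Delta\|^2)$. This proves both the
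differentiability and the limit.

If $\qt=q_0$, then $Q_BB_0=0$ by Proposition~\ref{pop}(a), so
$B_0^T\dot P_B(z)B_0=0$. Also $\tr(\dot P_B(z))=0$. Thus
$L_\Sigma(\dot P_B(z))=0$ by (\ref{kernel}), and the first entry of $C(z)$
vanishes. The second entry depends only on $z_A$, so $C^2=0$. The case
$\pt=p_0$ is symmetric. At $(p_0,q_0)$ both entries vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{sharp}}]
The map $G$ is unchanged when multiples of $P_A$ and $P_B$ are added to
its two arguments. Hence
\[
G(F,F')=D(P_B\otimes F/\qt+F'\otimes P_A/\pt),
\]
and the range of $C$ lies in the range of $D$. Since $I-C$ is singular,
there is a linear functional $\ell\ne0$ with $\ell=\ell\circ C$. It
follows that $\ell\circ D\ne0$, so $\ell(D(S))=\ip HS$ for some symmetric
$H\ne0$. The derivation of (\ref{lin}) did not use invertibility, and
applying $\ell$ to it gives
\[
\ip H\Delta=O(\|\Delta\|^2+\|z\|^2).
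\]
Along $\Delta=tH$ this rules out $z=O(t)$, so there is no derivative. If
$\sqrt n\,z$ were bounded in probability, the same relation would give
$\ip HN=0$ almost surely. Under normality with $\sigma>0$, however,
$\ip HN$ has variance $2\|\Sigma^{1/2}H\Sigma^{1/2}\|^2>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{eff}}]
Write $P=P_{A_0}$ and $Q=Q_{A_0}$. For either method, the estimate $\Ph$
of $P$ projects onto the $p_0$ leading eigenvectors of
\[
\Mh=L_{S_n}(\Wh)-\sigma^2\tr(\Wh)I_p=A_0\Lambda(\Wh)A_0^T+L_\Delta(\Wh).
\]
For MPCA, $\Wh=P_{\Bh}$, which tends almost surely to $W=P_{B_0}$ by
Proposition~\ref{pop}. For (2D)$^2$PCA, $\Wh=W=I_q$. In both cases
$\Mh\to M_A$.

Let $\Mh^-$ be obtained from $\Mh$ by inverting its $p_0$ leading
eigenvalues and replacing the others by zero. Since $M_A$ is positive
semi-definite of rank $p_0$, this is well defined for large $n$, and
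$\Mh^-\to M_A^+$. Now $\Ph=\Mh\Mh^-$ and $QA_0=0$, so
\begin{equation}\label{exact}
Q\Ph=QL_\Delta(\Wh)\Mh^-
=\frac1n\sum_{i=1}^nQX_iWX_i^TM_A^++o_p(n^{-1/2}).
\end{equation}
The second equality uses $\Delta=O_p(n^{-1/2})$, $\bar X=O_p(n^{-1/2})$
and $QL_\Sigma(W)M_A^+=0$. The last relation follows from (\ref{same}),
and it also shows that the summands are centered.

Projections of equal rank satisfy $\Ph-P=Q\Ph+\Ph Q-(\Ph-P)^2$ and
$\|\Ph-P\|^2=2\|Q\Ph\|^2$. Hence $\Ph-P=Q\Ph+(Q\Ph)^T+O_p(n^{-1})$.

In (\ref{exact}), $QXWX^TM_A^+$ equals $X_{21}X_{11}^TM_A^+$ for MPCA and
$(X_{21}X_{11}^T+X_{22}X_{12}^T)M_A^+$ for (2D)$^2$PCA. Treat the other
mode in the same way and expand the Kronecker product. Up to
$o_p(n^{-1/2})$, the errors of $P_{\Bh\otimes\Ah}$ and
$P_{\Bh^*\otimes\Ah^*}$ are then the sample means of $\psi$ and
$\psi+\eta$, where
\begin{gather*}
\psi=J(X_{21}X_{11}^T,\,X_{12}^TX_{11}),\qquad
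\eta=J(X_{22}X_{12}^T,\,X_{22}^TX_{21}),\\
J(Y,Z)=P_{B_0}\otimes(YM_A^++M_A^+Y^T)+(ZM_B^++M_B^+Z^T)\otimes P_{A_0}.
\end{gather*}
Both $\psi$ and $\eta$ are centered with finite variance, which gives
asymptotic normality. Given $(X_{12},X_{21},X_{22})$, the matrix $\eta$ is
fixed and $\psi$ is linear in $X_{11}$. By (\ref{cond}) they are
uncorrelated, and therefore
\[
\Omega=\cov(\vec(\eta))\ge0 .
\]

For (\ref{gap}), note that the four terms of $\eta$ are mutually
orthogonal, so
\[
\tr(\Omega)=E\|\eta\|^2
=2q_0E\|X_{22}X_{12}^TM_A^+\|^2+2p_0E\|X_{22}^TX_{21}M_B^+\|^2 .
\]
Under normality $X_{22}$ and $X_{12}$ are independent, with
$E[X_{22}^TX_{22}]=\sigma^2(p-p_0)Q_{B_0}$ and
$E[X_{12}X_{12}^T]=\sigma^2(q-q_0)P_{A_0}$. The first expectation is thus
$\sigma^4(p-p_0)(q-q_0)\|M_A^+\|^2$, and the second follows by symmetry.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{comp}}]
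By (\ref{same}), the two methods share the map $G$, and $G$ annihilates
their population kernels. Apply Theorem~\ref{limit}(b) to MPCA and Lemma
A.1 to (2D)$^2$PCA. Up to $o_p(n^{-1/2})$, their errors are the sample
means of the centered variables $\psi'$ and $\psi'+\eta'$, where
\[
\psi'=G(XP_{B_0}X^T,\,X^TP_{A_0}X),\qquad
\eta'=G(XQ_{B_0}X^T,\,X^TQ_{A_0}X).
\]
Again $\eta'$ does not involve $X_{11}$. With
$G_i=\{\lambda_iI_p-L_\Sigma(P_{B_0})\}^+$, the column of $\psi'$ for
$a_i$ is $G_i(X_{11}+X_{21})X_{11}^Ta_i$. Its mean given the other three
blocks is $G_iE[X_{11}X_{11}^T]a_i=\lambda_iG_ia_i=0$, and the same holds
for $b_j$. The difference of the covariance matrices is therefore
$\cov(\vec(\eta'))$.

If $(p_0,q_0)=(p,q)$, then $\eta'=0$. Otherwise suppose, by symmetry, that
$q_0<q$, and take a unit eigenvector $v$ of $M_A$ orthogonal to $a_1$.
Then $v^TG_1XQ_{B_0}X^Ta_1$ is a nonzero multiple of the inner product of
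$Q_{B_0}X^Tv$ and $Q_{B_0}X^Ta_1$. These vectors are independent, each
with law $N(0,\sigma^2Q_{B_0})$, so their inner product has variance
$\sigma^4(q-q_0)>0$.
\end{proof}

The remaining lemma is the classical eigenvector expansion (Sibson, 1979).
We include its proof for completeness.

\medskip
\noindent{\bf Lemma A.1.} {\it Let $M$ and $F$ be symmetric. Suppose that
the $i$th largest eigenvalue $\lambda$ of $M$ is simple, with unit
eigenvector $a$. Let $a'$ be a unit eigenvector for the $i$th largest
eigenvalue $\lambda'$ of $M+F$, with $a^Ta'\ge0$. Then, as $F\to0$,}
\[
a'-a=(\lambda I-M)^+Fa+O(\|F\|^2).
\]

\begin{proof}
Apply $H=(\lambda I-M)^+$ to $(\lambda I-M)a'=Fa'-(\lambda'-\lambda)a'$.
Since $Ha=0$,
\[
Q_aa'=HFa'-(\lambda'-\lambda)H(a'-a).
\]
Weyl's inequality $|\lambda'-\lambda|\le\|F\|$ gives $Q_aa'=O(\|F\|)$.
Moreover $0\le1-a^Ta'\le\|Q_aa'\|^2$, so $a'-a=Q_aa'+O(\|F\|^2)$. In
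particular $a'-a=O(\|F\|)$, and substituting this in the display proves
the lemma.
\end{proof}

\end{document}
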